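\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{rmq}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\title{\bf \large Optimal Buchdahl inequality and absence of photon spheres for isotropic steady states of the Einstein-Vlasov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
We study how compact a relativistic star cluster can be when its velocities are isotropic. Static spherically symmetric solutions of the Einstein-Vlasov system satisfy Buchdahl's inequality $2m/r<8/9$, and this constant is optimal if anisotropy is allowed. We prove that all isotropic solutions satisfy $2m/r<1/2$, whatever their energy distribution and their central redshift. In particular, none of them has a photon sphere. We also identify the best constant. It is attained by a cluster whose particles all have the same energy and, among nonincreasing energy distributions, by the Oppenheimer-Volkoff Fermi gas. Both constants lie in $(0.49,0.5)$, and both exceed the value of the ultrarelativistic limit. The main tool is a comparison principle for an associated three-dimensional flow, which follows from the monotonicity of two first integrals.
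\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Origin of the problem}

A static spherical cluster of collisionless particles of unit rest mass is described by a metric
$$ds^2=-e^{2\mu(r)}dx_0^2+\Big(1-\frac{2m(r)}{r}\Big)^{-1}dr^2+r^2d\Omega^2$$
and by a phase space density $f$. The cluster is called \emph{isotropic} when $f=\Phi(E)$, where $E=e^{\mu}\sqrt{1+|v|^2}$ is the particle energy. The Vlasov equation is then automatically satisfied, and Einstein's equations with a regular centre reduce to
\begin{equation}\label{EV}
\boxed{\mu'=\frac{m+4\pi r^3p}{r(r-2m)}\,,\qquad m(r)=4\pi\int_0^r s^2\rho(s)\,ds}\;.
\end{equation}
If we set $d\sigma=\Phi(E)\,dE$, the energy density and the pressure are
\begin{equation}\label{matter}
\rho=\frac{4\pi}{3}\int\rho_1(Ee^{-\mu})\,\frac{d\sigma(E)}{E},\qquad
p=\frac{4\pi}{3}\int p_1(Ee^{-\mu})\,\frac{d\sigma(E)}{E},
\end{equation}
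with
$$\rho_1(\varepsilon)=3\varepsilon^3(\varepsilon^2-1)_+^{1/2},\qquad p_1(\varepsilon)=\varepsilon(\varepsilon^2-1)_+^{3/2}.$$
This reduction is explained in the article \cite{AR} of H. Andr\'easson and G. Rein and in the survey \cite{Living}. It will be convenient to let $\sigma$ be a measure.

\begin{Def}
An isotropic steady state is a nonnegative Borel measure $\sigma$ on $(0,\infty)$ together with a solution $\mu\in C^1([0,R))$, $0<R\leq\infty$, of \eqref{EV}-\eqref{matter}, such that $\rho$ is bounded, $\rho(0)>0$ and $2m(r)<r$ on $(0,R)$. Its compactness is
$$\boxed{\Gamma=\sup_{0<r<R}\frac{2m(r)}{r}}\;.$$
We denote by $\cC_1$ the set of all isotropic steady states, and by $\cC_2$ the set of those for which $d\sigma=\Phi\,dE$ with $\Phi$ nonincreasing.
\end{Def}

We impose no condition at infinity. The class $\cC_2$ contains the usual polytropes and the King models.\\

Our question is how large $\Gamma$ can be. The following is known.
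\begin{itemize}
\item H.A. Buchdahl \cite{Buchdahl} obtained the bound $8/9$ for perfect fluids with nonincreasing density. It was established for isotropic Vlasov matter in \cite[Theorem 1]{AR}.
\item H. Andr\'easson proved in \cite{A2008} that the same bound holds for all static spherical Vlasov matter, and in \cite{A2007} that thin anisotropic shells approach it. P. Karageorgis and J.G. Stalker \cite{KS} gave sharp bounds under several pointwise conditions on the energy-momentum tensor.
\item The computations of \cite[Section 4.2]{AR} show that the largest value of $\Gamma$ depends strongly on the degree of anisotropy. For isotropic matter with $\rho\geq3p$, a condition satisfied here, H. Bondi \cite{Bondi} found the value $0.70$.
\item When the central redshift is large, the core behaves like black-body radiation, $\rho=3p$. For this matter, the largest value of $2m/r$ is numerically $0.493$. See the works \cite{SWZ} of R.D. Sorkin, R.M. Wald and Z.J. Zhang and \cite{Chavanis} of P.-H. Chavanis.
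\item Isotropic Vlasov matter is a fluid with $dp/d\rho<1/3$, see \cite[Section 5]{AR}. Under a bound on the sound speed, the most compact stars are sought among affine equations of state. We refer to S. Koranda, N. Stergioulas and J.L. Friedman \cite{KSF}, and to \cite{Causal} for a recent approach by optimal control. This information alone cannot lead below $1/2$, since the bag model $p=(\rho-\rho_0)/3$ reaches numerically $2M/R\approx0.54$, see \cite{Witten}.
\end{itemize}

To our knowledge, the optimal constant for isotropic Vlasov matter had not been determined, and no bound as low as $1/2$ had been proved. The threshold $1/2$ itself is not our guess. We remember it as an unproved numerical observation about these steady states, although we cannot give a precise reference.

\subsection{Main results}

\begin{thm}\label{thm_half}
Every isotropic steady state satisfies
$$\boxed{\frac{2m(r)}{r}<\frac12}\qquad\text{for all }r\in(0,R).$$
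\end{thm}

A photon sphere is a sphere of circular null geodesics, i.e. a radius at which $r\mu'=1$.

\begin{cor}\label{cor_photon}
Every isotropic steady state satisfies $r\mu'<1$, hence has no photon sphere.
\end{cor}

In order to describe the best constants, we single out two families.
\begin{itemize}
\item The \emph{model states of type 1} are the monoenergetic clusters, $\sigma=c\,\delta_{E_0}$.
\item The \emph{model states of type 2} are given by $\Phi=c\,\mathbf{1}_{(0,E_0)}$. This is the degenerate Fermi gas of J.R. Oppenheimer and G.M. Volkoff \cite{OV}.
\end{itemize}
Up to rescalings of $r$ and $E$, which do not change $\Gamma$, each family depends on the single parameter
$$b=e^{2\mu(0)}/E_0^2\in(0,1).$$
The limit $b\to0$ is the regular solution of \eqref{EV} with $\rho=3p=\frac{3}{4\pi}e^{-4\mu}$. We call it the \emph{radiation state}, and we denote by $\Gamma_{rad}$ the value of $2m/r$ at its first local maximum.

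\begin{thm}\label{thm_sharp}
For $j\in\{1,2\}$, let $\Gamma_j$ be the supremum of $\Gamma$ over $\cC_j$.
\begin{itemize}
\item[i)] $\Gamma_j$ is attained by a model state of type $j$.
\item[ii)] We have
$$\boxed{0.49<\frac{25}{51}\leq\Gamma_{rad}<\Gamma_2<\Gamma_1<\frac12}\;.$$
\item[iii)] $\Gamma_j$ is also the supremum of $\Gamma$ over the asymptotically flat states of $\cC_j$ with bounded $\Phi$, finite mass and compact support.
\end{itemize}
\end{thm}

\begin{rmq}\quad
\begin{itemize}
\item[i)] The most compact clusters have a finite central redshift. The ultrarelativistic limit is not extremal.
\item[ii)] Theorem \ref{thm_half} extends to mixtures of species with different masses, photons included. See Remark \ref{rmq_mixture}.
\item[iii)] We have no closed formula for $\Gamma_j$, and we do not prove that the maximizing value of $b$ is unique.
\end{itemize}
\end{rmq}

\subsection{A comparison principle}

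We will see that along a model state of type $j$ and parameter $b$, the function $m/r$ increases up to a first local maximum. We denote this maximal value by $\xi_j(b)$. The next result reduces a maximization over all energy distributions to a maximization over one real number.

\begin{propo}\label{prop_comparison}
Let $j\in\{1,2\}$. Every steady state of $\cC_j$ satisfies
$$\Gamma\leq 2\sup_{0<b<1}\xi_j(b).$$
\end{propo}

The idea that an extremal equation of state should control all the others goes back to C.E. Rhoades and R. Ruffini \cite{RR}. We will not use any result of this kind from the literature.

\subsection{Heuristics}

A general steady state is a superposition of model gases with different energies. By Jensen's inequality, its density decreases outward at least as fast as that of the model gas with the same $\rho$ and $p$. This use of the moments of $f$ is in the spirit of A.H. Taub's inequality \cite{Taub}. In scale invariant variables, the steady state then solves two differential equations and one differential inequality, and the model states are the case of equality.

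If we eliminate the pressure by the arithmetic-geometric mean inequality, a planar problem remains. Little is lost in this step, because the inequality becomes an equality for radiation exactly where $m/r$ is stationary. An explicit barrier, used as in \cite{Bondi,KS}, then gives Theorem \ref{thm_half}.

For the best constant nothing may be lost, and we argue as in optimal control, with value functions. Starting from any point, follow the model flow either inward or outward.
\begin{itemize}
\item Inward, the orbit may use up all its mass before reaching the centre. The pressure left at that moment defines a first integral $U$.
\item Outward, the orbit reaches a maximum of $m/r$. This value is a first integral $V$.
\end{itemize}
We show that $U$ is monotone along every steady state in one region of the phase space, and that $V$ is monotone in the complementary region. The second fact is a non-oscillation property of the linearized equations. It follows from the classical argument of Sturm, the velocity of the flow playing the role of a positive supersolution.

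\medskip
\textbf{Plan of the paper.} Section 2 collects preliminary results, whose proofs are in the appendix. Theorem \ref{thm_half} is proved in Section 3. We describe the orbits of the model flow in Section 4, and we prove Proposition \ref{prop_comparison} in Section 5 and Theorem \ref{thm_sharp} in Section 6.

\section{Preliminary results}

\subsection{The equation of state}

Let $D=\varepsilon\,\frac{d}{d\varepsilon}$. For $\varepsilon\geq1$, we set
$$\rho_2(\varepsilon)=\int_1^\varepsilon\rho_1(s)\frac{ds}{s},\qquad p_2(\varepsilon)=\int_1^\varepsilon p_1(s)\frac{ds}{s},$$
and $\rho_2=p_2=0$ for $\varepsilon<1$. Up to a constant factor, a model state of type $j$ has density $\rho_j(E_0e^{-\mu})$ and pressure $p_j(E_0e^{-\mu})$.

\begin{lem}\label{lem_h}
Let $j\in\{1,2\}$. We have $Dp_j=\rho_j+p_j$, and $n_j=1+\rho_j/p_j$ is a decreasing diffeomorphism from $(1,\infty)$ onto $(4,\infty)$. Define $h_j$ and $g_j$ on $(4,\infty)$ by
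$$D\rho_j=p_j\,h_j(n_j),\qquad g_j(n)=n(n-1)-h_j(n).$$
Then $Dn_j=-g_j(n_j)$, the function $h_j$ is smooth and convex, and
\begin{equation}\label{H1}
h_1(n)=\frac{(n-1)(n+8)}{3}<h_2(n)<n(n-1),
\end{equation}
\begin{equation}\label{H2}
\boxed{h_j'(n)\geq\frac{h_j(n)}{n}+2}\;.
\end{equation}
\end{lem}

\begin{lem}\label{lem_jensen}
Consider a steady state of $\cC_j$. On the interval where $p>0$, we have $n:=1+\rho/p>4$, the function $\rho$ is locally absolutely continuous, and
$$p'=-(\rho+p)\mu',\qquad \boxed{\rho'\leq-\mu'\,p\,h_j(n)}\quad\text{a.e.}$$
Equality holds for the model states of type $j$.
\end{lem}

\subsection{Scale invariant variables}

We denote by a dot the derivative with respect to $t=\ln r$. As in \cite{Bondi}, we use
$$x=\frac mr,\qquad y=4\pi r^2p,\qquad d=4\pi r^2\rho=(n-1)y,$$
and we write
$$u=d-x,\qquad a=r\mu'=\frac{x+y}{1-2x},\qquad X=\frac{x}{1-2x},\qquad q=\sqrt{\frac dx}\,.$$
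By Lemma \ref{lem_jensen}, a steady state of $\cC_j$ satisfies, where $p>0$,
\begin{equation}\label{system}
\boxed{\dot x=u,\qquad \dot y=y(2-na),\qquad \dot n\leq a\,g_j(n)}\;.
\end{equation}
The last inequality is equivalent to
\begin{equation}\label{eq_d}
\dot d\leq d\Big(2-a\,\frac{h_j(n)}{n-1}\Big).
\end{equation}
Since $\rho$ is nonincreasing, we also have
\begin{equation}\label{mean}
3y\leq d\leq3x .
\end{equation}
Two more functions will be important, namely
$$J=2y-a(x+y)\qquad\text{and}\qquad I=\frac{1-x+y}{\sqrt{1-2x}}\,.$$
The first two equations of \eqref{system} give
\begin{equation}\label{eq_J}
\dot y=J-au,\qquad \dot J=2(1-a)J-4au,\qquad \dot I=\frac{J}{\sqrt{1-2x}}\,.
\end{equation}
In particular, \emph{on an interval where $u>0$, the function $J$ vanishes at most once, and it passes there from positive to negative values}.

\subsection{Two auxiliary lemmas}

The first one is standard.

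\begin{lem}\label{lem_dependence}
Let $\rho(\mu)$ and $p(\mu)$ be positive $C^1$ functions on an open interval containing $0$. Then \eqref{EV} has a unique maximal solution with $\mu(0)=0$. Assume that it is defined on $[0,r_1]$. If another such pair $(\tilde\rho,\tilde p)$ differs from $(\rho,p)$ by at most $\eta$ on a fixed neighbourhood of $\mu([0,r_1])$, and if $\eta$ is small, then its solution is defined on $[0,r_1]$ and
$$|\tilde\mu-\mu|+|\tilde x-x|+|\tilde d-d|\leq C\eta\,r^2\qquad\text{on }[0,r_1].$$
\end{lem}

The second one contains all the numerical input of the paper.

\begin{lem}\label{lem_poly}
The polynomial
$$\Pi(z)=23200-114000z+6112z^2+517572z^3-227166z^4-344250z^5-50949z^6$$
is positive on $[0,\sqrt3-1]$, and the polynomial
$$\Xi(z)=44+456z-4415z^2+13480z^3+7485z^4-25258z^5+13123z^6-1694z^7$$
is positive on $[0,2)$.
\end{lem}

\section{The bound $2m/r<1/2$}

\begin{proof}[Proof of Theorem \ref{thm_half}]
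In the vacuum region, if there is one, $x$ decreases. It is therefore enough to consider the interval where $p>0$.\\

\textbf{First step.} We eliminate the pressure. By \eqref{H1}, $h_1(n)/(n-1)=3+d/(3y)$. Moreover,
$$\Big(3+\frac{d}{3y}\Big)(x+y)=3x+\frac d3+3y+\frac{dx}{3y}\geq3x+\frac d3+2\sqrt{dx}=\frac x3\,(3+q)^2 .$$
Hence \eqref{eq_d} and $\dot x=x(q^2-1)$ yield
\begin{equation}\label{planar}
\dot X=X(1+2X)(q^2-1),\qquad \dot q\leq\frac q2\Big(3-q^2-\frac X3(3+q)^2\Big).
\end{equation}
By \eqref{mean}, $0<q\leq\sqrt3$. We have to prove that $X<1/2$.\\

\textbf{Second step.} We construct a barrier. Let $z=q-1$ and
$$Q_0=20+54z+9z^2,\qquad Q_1=20+54z-51z^2,\qquad Q_2=20+54z-111z^2.$$
We define
$$\Psi(q)=\frac12\quad\text{for }q\leq1,\qquad \Psi(q)=\frac12-\frac{60z^2}{Q_0}=\frac{Q_2}{2Q_0}\quad\text{for }1\leq q\leq\sqrt3 .$$
This function is of class $C^1$, and for $q\geq1$,
$$1+2\Psi=\frac{2Q_1}{Q_0},\qquad -\Psi'=\frac{120z(20+27z)}{Q_0^2}\geq0 .$$
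Since $Q_2=276\sqrt3-478>0$ at $q=\sqrt3$, we have $0<\Psi(\sqrt3)\leq\Psi\leq1/2$. Let
$$\mathcal G(X,q)=X(1+2X)(q^2-1)-\frac q2\,\Psi'(q)\Big(3-q^2-\frac X3(3+q)^2\Big).$$
For $q\leq1$, we have $\mathcal G(\Psi(q),q)=q^2-1\leq0$. For $q\geq1$, we write
$$\frac\Psi3(3+q)^2+q^2-3=\frac{Q_3}{6Q_0},\qquad Q_3=80+616z-664z^2-402z^3-57z^4,$$
and we obtain
$$\mathcal G(\Psi(q),q)=-\frac{z}{Q_0^3}\Big[10(20+27z)(1+z)Q_3-(2+z)Q_0Q_1Q_2\Big]=-\frac{z^2\,\Pi(z)}{Q_0^3}.$$
This is nonpositive by Lemma \ref{lem_poly}.\\

\textbf{Last step.} Let $F=X-\Psi(q)$. By \eqref{planar} and $\Psi'\leq0$, on every compact interval of $t$ there is a constant $C$ such that
$$\dot F\leq\mathcal G(X,q)\leq\mathcal G(\Psi(q),q)+C|F|\leq C|F|\quad\text{a.e.}$$
As $X\to0$ at the centre, $F$ is negative for $t$ near $-\infty$. By Gronwall's lemma it stays negative, so $X<1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_photon}]
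The inequality $a<1$ is equivalent to $3x+y<1$. By \eqref{mean} and Theorem \ref{thm_half}, $3x+y\leq4x<1$.
\end{proof}

\begin{rmq}\label{rmq_mixture}
Besides \eqref{EV}, the proof of Theorem \ref{thm_half} uses only
$$\rho'\leq-\mu'\Big(3\rho+\frac{\rho^2}{3p}\Big).$$
This holds with equality for the radiation state. It is also stable under addition of several gases, because $(\rho,p)\mapsto\rho^2/p$ is subadditive.
\end{rmq}

\section{The model flow}

In this section and the next one, $j$ is fixed and we write $h=h_j$, $g=g_j$. The \emph{model flow} is the smooth autonomous system
\begin{equation}\label{flow}
\boxed{\dot x=(n-1)y-x,\qquad \dot y=y(2-na),\qquad \dot n=a\,g(n)}
\end{equation}
on $\{x<1/2,\ y>0,\ x+y>0,\ n>4\}$. The word \emph{orbit} will always refer to \eqref{flow}. Along an orbit, \eqref{eq_d} is an equality and \eqref{eq_J} holds. Since $h\geq h_1$, \eqref{planar} holds as long as $x>0$. We are interested in the region where $x$ increases,
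$$\cO=\{0<x<1/2,\ y>0,\ n>4,\ u>0\}.$$

\begin{lem}\label{lem_crossing}
If an orbit satisfies $x>0$ and $u=\dot u=0$ at some time, then $\ddot u<0$ at this time. Consequently, an orbit which enters or leaves $\cO$ through $\{u=0\}$ does so transversally.
\end{lem}

\begin{proof}
Let $\kappa(n)=nh(n)/(n-1)^2$. By \eqref{H2} and \eqref{H1},
$$\frac{\kappa'}{\kappa}\geq\frac2n+\frac2h-\frac{2}{n-1}>0 .$$
At the given time, $d=x$ and $\dot x=\dot d=0$. We differentiate
$$\dot d=d\Big(2-\frac{x+d/(n-1)}{1-2x}\;\frac{h(n)}{n-1}\Big)$$
and we get $\ddot u=\ddot d=-d\,X\kappa'(n)\,\dot n<0$.
\end{proof}

\begin{lem}\label{lem_forward}
An orbit starting in $\cO$ reaches $\{u=0\}$ after a finite positive time in each of the following cases:
\begin{itemize}
\item[i)] $J\leq0$ at the starting point.
\item[ii)] The orbit is that of a model state.
\end{itemize}
\end{lem}

\begin{proof}
Assume that the orbit stays in $\cO$. Then $x$ increases, so $a\geq x$ is bounded from below by a positive constant.

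In case i), $J$ remains nonpositive, and \eqref{eq_J} gives $dy/dx\leq-x/(1-2x)$. As $y>0$, it follows that $y$ is bounded and that $x$ stays away from $1/2$. In case ii), the same is true by Theorem \ref{thm_half} and \eqref{mean}.

If $n$ were bounded, the orbit would stay in a compact subset of the phase space, because $y>x/(n-1)$. It would then be global with $\dot n\geq c>0$, which is absurd. So $n\to\infty$ at the end of the existence interval. Since $\dot n\leq an^2$, we get $\int an\,dt=\infty$. But $\dot d/d\leq2-an/3$, which is eventually less than $-an/6$. Thus $d\to0$, in contradiction with $d>x$.
\end{proof}

In particular, $\xi_j(b)$ is well defined. We now follow the orbits backward, and we divide the points of $\cO$ according to the way their backward orbit first leaves $\cO$.

\begin{lem}\label{lem_backward}
The set $\cO$ is the disjoint union of three sets $\cN$, $\cP$, $\cR$, defined as follows.
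\begin{itemize}
\item $\cN$: the backward orbit leaves $\cO$ in finite time through $\{x=0,\ y>0\}$.
\item $\cP$: it leaves $\cO$ in finite time through $\{u=0,\ x>0\}$.
\item $\cR$: it stays in $\cO$ for all negative times.
\end{itemize}
Moreover:
\begin{itemize}
\item[i)] $\cN$ and $\cP$ are open.
\item[ii)] $\cN$ contains all the points of $\cO$ where $d>4x$.
\item[iii)] The orbit of a point of $\cR$ is that of a model state of type $j$. In particular, $(x,y)\to(0,0)$ as $t\to-\infty$.
\end{itemize}
\end{lem}

\begin{proof}
While a backward orbit is in $\cO$, both $x$ and $n$ decrease. Where $y\geq x$, we have $u\geq2d/3$, hence
$$\Big|\frac{dy}{dx}\Big|\leq\frac{3(2+na)}{2(n-1)}\leq C(1+y).$$
So $y$ and $a$ are bounded. By \eqref{H1},
\begin{equation}\label{n-4}
0<\dot n\leq\tfrac23\,a\,(n-1)(n-4).
\end{equation}
Therefore neither $y$ nor $n-4$ can vanish in finite time, and the three cases are the only possible ones.\\

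i) At $x=0$, we have $\dot x=d>0$. The exit through $\{u=0\}$ is transversal too, by Lemma \ref{lem_crossing}.\\

ii) As long as $d\geq4x>0$, the derivative of $d$ with respect to $x$ is at most $2d/(d-x)\leq8/3$. So $d-4x$ increases backward in time. Then $\dot x\geq d-4x$ is bounded from below by a positive constant, and $x$ reaches $0$.\\

iii) Let $x_\infty\geq0$ and $n_\infty\geq4$ be the limits of $x$ and $n$ as $t\to-\infty$. Since $\dot u$ is bounded, $u=\dot x\to0$, so that $d\to x_\infty$.

Suppose that $x_\infty>0$. Then $y$ and $a$ have positive limits. The equation for $n$ forces $n_\infty=4$, and the equation for $y$ forces $a\to1/2$. This gives $x_\infty=3/14$. Along the backward orbit we thus have $X>3/8$ and $q>1$, so $\dot q<0$ by \eqref{planar}. This is incompatible with $q>1$ and $q\to1$ as $t\to-\infty$.

Hence $x$, $d$, $y$ and $a$ tend to $0$. Then $\dot y/y\to2$, so $y$ and $x<d$ decay exponentially, and $a$ is integrable near $-\infty$. It follows that $ye^{-2t}$ has a positive limit and, by \eqref{n-4}, that $n_\infty>4$.

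Along the whole orbit, we now set $r=e^t$, $m=rx$, $p=y/(4\pi r^2)$, $\rho=(n-1)p$, and we define $\mu$ by $n=n_j(e^{-\mu})$. By Lemma \ref{lem_h}, $\dot\mu=a$. Both $p$ and $p_j(e^{-\mu})$ have logarithmic derivative $-na$. So $p=c\,p_j(e^{-\mu})$ and $\rho=c\,\rho_j(e^{-\mu})$ for some $c>0$. Finally, $m'=4\pi r^2\rho$, $m(0)=0$, and $\mu$ is $C^1$ up to $r=0$. We have obtained a model state.
\end{proof}

\section{Two monotone first integrals}

By transversality, the following two functions are smooth, and they are constant along the orbits.
\begin{itemize}
\item On $\cN$, let $U>0$ be the value of $y$ when the backward orbit reaches $\{x=0\}$.
\item On the open set of points of $\cO$ whose forward orbit reaches $\{u=0\}$, let $V$ be the value of $x$ when this first happens. This set contains $\cO\cap\{J\leq0\}$ by Lemma \ref{lem_forward}.
\end{itemize}
The same definitions extend $U$ and $V$ smoothly a little beyond the corresponding exit points. The comparison principle rests on the next two lemmas, which we prove after it.

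\begin{lem}\label{lem_U}
On $\cN\cap\{J\geq0\}$, we have $\partial_nU>0$ and $U\leq I-1$.
\end{lem}

\begin{lem}\label{lem_V}
On $\cO\cap\{J\leq0\}$, we have $\partial_nV>0$.
\end{lem}

\subsection{Proof of the comparison principle}

\begin{proof}[Proof of Proposition \ref{prop_comparison}]
Let $Z(t)=(x,y,n)(t)$ be given by a steady state of $\cC_j$, and let $\bar\xi=\sup_b\xi_j(b)$. Since $\dot x=u$, it suffices to prove that $x(t_1)\leq\bar\xi$ whenever $u(t_1)>0$. Let $(t_0,t_1]$ be the maximal interval ending at $t_1$ on which $u>0$, with $t_0\geq-\infty$. On this interval, $Z(t)\in\cO$.\\

\textbf{First step.} If $t_0>-\infty$, then $Z(t)\in\cP$ for $t>t_0$ close to $t_0$.

Indeed, $u(t_0)=0$ and $u>0$ just after $t_0$. The right hand side of \eqref{eq_d} is continuous, so it must be nonnegative at $t_0$. Hence the orbit through $Z(t_0)$ satisfies $\dot u\geq0$ at this point. By Lemma \ref{lem_crossing}, it has $u<0$ and $x>0$ at slightly earlier times. The claim follows by continuous dependence.\\

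\textbf{Second step.} If $t_2\in(t_0,t_1]$ and $J(t_2)\geq0$, then $Z(t_2)\notin\cN$.

Assume the contrary, and let $(t_3,t_2]\subset(t_0,t_2]$ be the maximal interval ending at $t_2$ on which $Z\in\cN$. There $J\geq0$, so Lemma \ref{lem_U} and \eqref{system} give
$$\frac{d}{dt}U(Z)=\partial_nU\,\big(\dot n-a\,g(n)\big)\leq0\quad\text{a.e.}$$
Thus $U(Z(t))\geq U_0:=U(Z(t_2))>0$ on $(t_3,t_2]$. We rule out each possible value of $t_3$.
\begin{itemize}
\item If $t_3=-\infty$, then $I\to1$ at the centre, which contradicts $U\leq I-1$.
\item The case $t_3=t_0>-\infty$ is excluded by the first step.
\item If $t_3>t_0$, then $Z(t_3)\in\cR$, because $\cN$ and $\cP$ are open. Its backward orbit therefore contains a point where $I-1<U_0$. For $t>t_3$ close to $t_3$, the backward orbit of $Z(t)$ also reaches such a point without leaving $\cO$. This point belongs to $\cN\cap\{J\geq0\}$ and satisfies $U\geq U_0$, which again contradicts $U\leq I-1$.
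\end{itemize}

\textbf{Third step.} If $(x,y,n)\in\cO\setminus\cN$, then $(x,y,\bar n)\in\cR$ for some $\bar n\geq n$.

Take $\bar n=\inf\{n'\geq n:\ (x,y,n')\in\cN\}$, which is finite by Lemma \ref{lem_backward} ii). The point $(x,y,\bar n)$ lies neither in $\cN$ nor in $\cP$, since these sets are open and disjoint.\\

\textbf{Last step.} If $J(t_1)\geq0$, the second and third steps show that $x(t_1)$ is a value taken by a model state before its first maximum. So $x(t_1)\leq\bar\xi$.

Assume now that $J(t_1)<0$. Then there exists $t_*\in(t_0,t_1)$ such that $Z(t_*)\notin\cN$ and $J\leq0$ on $[t_*,t_1]$. Indeed, if $J$ vanishes in $(t_0,t_1)$, we take its zero and we use the second step. If it does not, then $t_0>-\infty$, because $J>0$ near the centre, and we use the first step.

Let $\bar n\geq n(t_*)$ be given by the third step. By Lemma \ref{lem_V} and \eqref{system}, $V(Z)$ is nonincreasing on $[t_*,t_1]$. Using Lemma \ref{lem_V} once more, and then Lemma \ref{lem_backward} iii), we obtain
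\begin{equation}\label{chain}
x(t_1)\leq V(Z(t_1))\leq V(Z(t_*))\leq V\big(x(t_*),y(t_*),\bar n\big)\leq\bar\xi .
\end{equation}
\end{proof}

\subsection{Proof of the monotonicity lemmas}

Let $\Lambda$ be a smooth first integral of \eqref{flow}. Along an orbit, we set
$$A=\partial_x\Lambda,\qquad B=\partial_y\Lambda,\qquad \omega=g(n)\,\partial_n\Lambda,\qquad S=A-aB .$$
The identity $uA+y(2-na)B+a\omega=0$ can be written, by \eqref{eq_J}, as
\begin{equation}\label{constraint}
uS+JB+a\omega=0 .
\end{equation}
We divide the first form of this identity by $a$, and we differentiate it with respect to $x$, $y$ and $n$. Since $\partial_xa/a=(1+2a)/(x+y)$ and $\partial_ya/a=1/(x+y)$, this gives the adjoint system
\begin{align}
\dot A&=A+(1+2a)\,\frac{uA+2yB}{x+y},\label{eq_A}\\
\dot B&=-(n-1)A-(2-na)B+\frac{uA+2yB}{x+y},\label{eq_B}\\
\dot\omega&=-g\,y\,S.\label{eq_omega}
\end{align}

\begin{proof}[Proof of Lemma \ref{lem_U}]
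We consider the orbit which starts from $\{x=0\}$ at time $0$ and reaches the given point at time $T>0$. As $J(T)\geq0$, we have $J>0$ on $[0,T)$. So $I$ increases by \eqref{eq_J}, and $I(T)\geq I(0)=1+U$.

We now take $\Lambda=U$. Since $U(0,y,n)=y$, we have $B(0)=1$ and $\omega(0)=0$. Then $S(0)<0$ by \eqref{constraint}. Suppose that $S$ has a first zero $t\in(0,T)$. Then $\omega(t)>0$ by \eqref{eq_omega}, and $B(t)<0$ by \eqref{constraint}. On the other hand,
$$\dot a=a\,\frac{(1+a)u+J}{x+y},$$
so that \eqref{eq_A} and \eqref{eq_B} give, at a zero of $S$,
$$\dot S=\Big(3a+\frac{2y}{x+y}\Big)B .$$
Hence $\dot S(t)<0$, which is impossible since $S<0$ before $t$. Thus $S<0$ on $[0,T)$, and $\omega(T)>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_V}]
We consider the orbit which starts from the given point at time $0$ and reaches $\{u=0\}$ at time $T>0$. Then $u>0$ on $[0,T)$ and $J<0$ on $(0,T)$. We take $\Lambda=V$.

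The function $V-x$ vanishes on $\{u=0\}$ near the exit point. Its derivative along the flow, which is transversal to this surface, vanishes there too. Therefore
$$A(T)=1,\qquad B(T)=0,\qquad \omega(T)=0 .$$

\textbf{First step.} We show that $B>0$ on $[0,T)$. Let
$$C=yB,\qquad k=\frac{g(n)(x+y)}{nx}>0,\qquad \Omega=\omega-kC .$$
From \eqref{eq_B}, we get
\begin{equation}\label{eq_C}
\dot C=\frac{y}{x+y}\,(2C-nxA).
\end{equation}
Moreover,
$$\frac{\dot k}{k}=ag'-\frac{ag}{n}+\frac{y}{x+y}\Big(2-na-\frac ux\Big).$$
In the derivative of $\Omega$, the terms containing $A$ cancel, and there remains
$$\dot\Omega=kC\Big[a\Big(n-g'+\frac gn\Big)-\Big(4-\frac ux\Big)\frac{y}{x+y}\Big].$$
Since $n-g'+g/n=h'-h/n$, this reads
\begin{equation}\label{eq_Omega}
\boxed{\dot\Omega=kC\Big[a\Big(h'-\frac hn-2\Big)-\frac{2J}{x+y}+\frac{uy}{x(x+y)}\Big]}\;.
\end{equation}
By \eqref{H2}, the bracket is positive on $[0,T)$.

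By \eqref{eq_C}, $\dot C(T)<0$, so $C>0$ just before $T$. Suppose that $C$ has a last zero $t\in[0,T)$. Then $\dot C(t)\geq0$, whence $A(t)\leq0$. By \eqref{constraint},
$$a\Omega=a\omega=-uA\geq0\qquad\text{at time }t.$$
But $\Omega$ is strictly increasing on $[t,T]$ by \eqref{eq_Omega}, and $\Omega(T)=0$. This is a contradiction.\\

\textbf{Second step.} By \eqref{eq_omega}, \eqref{constraint} and the first step,
$$\dot\omega=\frac{gy}{u}\,(JB+a\omega)<\frac{gya}{u}\,\omega\qquad\text{on }(0,T).$$
If we had $\omega(0)\leq0$, then $\omega$ would be negative and decreasing on $(0,T)$. This is incompatible with $\omega(T)=0$. Hence $\omega(0)>0$.
\end{proof}

\section{The optimal constants}

We normalize the model states by $\mu(0)=0$ and
$$4\pi p=e^{-4\mu}G_j(s),\qquad 4\pi\rho=e^{-4\mu}H_j(s),\qquad s=be^{2\mu}<1,$$
where
$$G_1=(1-s)^{3/2},\qquad H_1=3(1-s)^{1/2},$$
$$G_2=4\int_{\sqrt s}^1(E^2-s)^{3/2}dE,\qquad H_2=4G_1-G_2 .$$
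These functions are of class $C^1$ on $[0,1)$, and
\begin{equation}\label{expansion}
G_j(0)=1,\qquad H_j(0)=3,\qquad G_j'(0)=H_j'(0)=-c_j,\qquad c_1=\tfrac32,\ c_2=3 .
\end{equation}
We denote by $\mu_b$, $x_b$, $d_b$, $u_b$ the corresponding solution. The value $b=0$ gives the radiation state, for which $n=4$ and
\begin{equation}\label{radiation}
\dot x=d-x,\qquad \dot d=d\Big(2-\frac{4(x+d/3)}{1-2x}\Big).
\end{equation}
This state is global, since $3y=d\leq3x<3/4$ by Remark \ref{rmq_mixture}.

\begin{lem}\label{lem_radiation}
The function $u_0$ has a first zero $T_0$. It satisfies $\dot u_0(T_0)<0$ and
$$\Gamma_{rad}=2x_0(T_0)\geq\frac{25}{51}.$$
\end{lem}

\begin{proof}
We drop the index $0$ and we set $z=d/x-1<2$. Then
$$\dot X=X(1+2X)z,\qquad \dot z=(1+z)\Big(2-z-\frac43X(4+z)\Big).$$
We compare $X$ with $\psi(z)=(2-z)\varphi(z)$, where
$$\varphi=\frac{L_0}{104(1+2z)},\qquad L_0=25+63z-11z^2 .$$
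Near the centre, $d=3r^2-12r^4+O(r^6)$ and $x=r^2-\frac{12}{5}r^4+O(r^6)$. So
$$\frac{X}{2-z}\longrightarrow\frac{5}{24}>\frac{107}{520}=\varphi(2),$$
and $X>\psi(z)$ for $t$ near $-\infty$. Next, we have
$$-\psi'=\frac{L_1}{104(1+2z)^2},\qquad \frac43\varphi(4+z)-1=\frac{L_2}{78(1+2z)},\qquad 1+2\psi=\frac{L_3}{52(1+2z)},$$
with
$$L_1=-1+170z+137z^2-44z^3,\qquad L_2=22+121z+19z^2-11z^3,$$
$$L_3=102+205z-85z^2+11z^3 .$$
At a time when $X=\psi(z)$ and $0\leq z<2$, we therefore get
$$\dot X-\psi'(z)\dot z=(2-z)\,\frac{3z(1+2z)L_0L_3-2(1+z)L_1L_2}{104\cdot156\,(1+2z)^3}=\frac{(2-z)\,\Xi(z)}{104\cdot156\,(1+2z)^3}>0$$
by Lemma \ref{lem_poly}. Hence $X>\psi(z)$ as long as $z$ has not vanished.

Note that $\psi(0)=25/52$, and that $\dot d/d=2-16X/3<0$ when $z=0$ and $X\geq25/52$. If $z$ never vanished, then $x$ would increase to a limit. As $\dot u$ is bounded, we would have $z\to0$ and $\lim X\geq25/52$, hence $d\to0$, which contradicts $d>x$. So $T_0$ exists, $X(T_0)\geq25/52$ and $\dot u(T_0)<0$. The bound on $X$ is equivalent to $2x(T_0)\geq25/51$.
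\end{proof}

\begin{lem}\label{lem_overshoot}
For $j\in\{1,2\}$ and $b>0$ small enough, $x_b(T_0)>x_0(T_0)$.
\end{lem}

\begin{proof}
The pair $(x_b,d_b)$ satisfies $\dot x=d-x$ and
$$\dot d=d\Big(2-\frac{\gamma(s)(x+\theta(s)d)}{1-2x}\Big),\qquad \gamma=4-\frac{2sH_j'}{H_j},\qquad \theta=\frac{G_j}{H_j}.$$
By \eqref{expansion},
$$\gamma(s)(x+\theta(s)d)=4\Big(x+\frac d3\Big)-\frac{2c_j}{3}\,s\,(d-x)+o(s)(x+d).$$
By Lemma \ref{lem_dependence}, the differences $\mu_b-\mu_0$, $x_b-x_0$ and $d_b-d_0$ are $O(br^2)$ on $(-\infty,T_0]$. Consider the Wronskian
$$W=\dot x_0\,(d_b-d_0)-\dot d_0\,(x_b-x_0)=O(br^4).$$
Let $\tau(t)=1+O(r^2)$ be the divergence of the vector field \eqref{radiation} at $(x_0,d_0)(t)$. The pair $(\dot x_0,\dot d_0)$ solves the linearization of \eqref{radiation}, so
$$\dot W=\tau W+b\,\frac{2c_j}{3}\,\frac{e^{2\mu_0}d_0\,u_0^2}{1-2x_0}+o(b)\,r^6,$$
uniformly on $(-\infty,T_0]$ as $b\to0$. Since $W/r\to0$ at the centre, we can integrate from $-\infty$. We find $W(T_0)=Kb+o(b)$ with $K>0$. The result follows because $\dot x_0(T_0)=0$ and $\dot d_0(T_0)<0$.
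\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
i) The model states of type $j$ belong to $\cC_j$. So Proposition \ref{prop_comparison} gives $\Gamma_j=2\sup_{0<b<1}\xi_j(b)$. We set $\xi_j(0)=x_0(T_0)$.

For each $b\in[0,1)$, the function $u_b$ is negative just after its first zero, by Lemmas \ref{lem_crossing} and \ref{lem_radiation}. Together with Lemma \ref{lem_dependence}, this shows that $\xi_j$ is upper semicontinuous on $[0,1)$. Moreover, \eqref{mean} gives $\dot x\leq2x\leq2a=2\dot\mu$. Hence $x\leq2\mu<-\ln b$ where $p>0$, and $\xi_j(b)\to0$ as $b\to1$.

Therefore $\xi_j$ attains its maximum on $[0,1)$. By Lemma \ref{lem_overshoot}, $\Gamma_j>2\xi_j(0)=\Gamma_{rad}$, so the maximum is attained at some $b>0$.\\

ii) Since $\Gamma_1$ is attained at some radius, Theorem \ref{thm_half} gives $\Gamma_1<1/2$. In view of i) and Lemma \ref{lem_radiation}, it remains to show that $\Gamma_2<\Gamma_1$.

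Let $Z(t)$ be a maximizing model state of type 2, and let $T$ be the time of its first maximum. At this time, $\dot d<0$ and $\dot n>0$, so $J=\dot y<0$. Choose $t_1<T$ with $J(t_1)<0$, and let $V$ be the first integral associated with $j=1$. By \eqref{H1}, $\dot n=ag_2(n)<ag_1(n)$. So $V(Z)$ is strictly decreasing on $[t_1,T)$ by Lemma \ref{lem_V}. As $x\leq V(Z)$, inequality \eqref{chain} for $j=1$ yields
$$\Gamma_2=2x(T)<2V(Z(t_1))\leq\Gamma_1 .$$

iii) We use the following result of T. Ramming and G. Rein \cite{RaRe}, recalled in \cite[Section 2.1]{GRS}. Let $\Phi\geq0$ be bounded, zero for $E>E_0$, and bounded from below by a positive constant on some interval $(E_0-\eta,E_0)$. Then, for every $\mu(0)<\ln E_0$, the solution of \eqref{EV}-\eqref{matter} exists on $[0,\infty)$, the density has compact support, and $\mu$ has a finite limit. Subtracting this limit and rescaling $E$, one gets an asymptotically flat state.

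This applies to the model states of type 2, which settles the case $j=2$. For $j=1$, take a maximizing state with $\sigma=c\,\delta_{E_0}$, and let $r_1$ be the radius of its first maximum. We replace $\sigma$ by $\Phi_\eta\,dE$, where $\Phi_\eta=c\,\eta^{-1}\mathbf 1_{(E_0-\eta,E_0)}$. Since $e^{\mu(r_1)}<E_0$, Lemma \ref{lem_dependence} shows that the corresponding value of $2m(r_1)/r_1$ tends to $\Gamma_1$ as $\eta\to0$.
\end{proof}

\section{Appendix: proofs of the preliminary results}

\subsection{The equation of state}

For $\varepsilon>1$, let $w=1-\varepsilon^{-2}\in(0,1)$. It is increasing in $\varepsilon$, and $Dw=2(1-w)$. A direct computation gives
\begin{equation}\label{block}
\rho_1=\frac{3p_1}{w},\qquad Dp_1=\rho_1+p_1=p_1\Big(1+\frac3w\Big),\qquad D\rho_1=p_1\Big(\frac9w+\frac{3}{w^2}\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem_h}]
Once $Dp_j=\rho_j+p_j$ is known, we have $Dn_j=D\rho_j/p_j-n_j(n_j-1)$. This is the stated formula for $Dn_j$.\\

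\textbf{The case $j=1$.} By \eqref{block}, $n_1=1+3/w$ and $h_1(n)=(n-1)(n+8)/3$. This function is strictly convex, and for $n>4$,
$$h_1'-\frac{h_1}{n}-2=\frac{(n-2)(n-4)}{3n}>0 .$$

\textbf{The case $j=2$.} We have $D\rho_2=\rho_1$ and $Dp_2=p_1$. Integrating \eqref{block}, we also get $\rho_2+p_2=p_1$, so $Dp_2=\rho_2+p_2$. We write $n=n_2=p_1/p_2$.

The number $n$ is the mean of $n_1(s)$ over $s\in(1,\varepsilon)$ for the weight $p_1(s)\,ds/s$. Hence $n>1+3/w$, and $n$ tends to $\infty$ as $\varepsilon\to1$ and to $4$ as $\varepsilon\to\infty$. Moreover,
$$Dn=-n\Big(n-1-\frac3w\Big)<0 .$$
So $h_2$ is well defined and smooth, $h_2(n)=3n/w$, and $g_2>0$. Since
$$D\rho_2=\int_1^\varepsilon p_1\,h_1(n_1)\,\frac{ds}{s},$$
the strict form of Jensen's inequality gives $h_2>h_1$. This proves \eqref{H1}.

Next,
$$h_2'-\frac{h_2}{n}=\frac{6(1-w)}{w^2\,(n-1-3/w)},$$
so \eqref{H2} is equivalent to $n-1\leq3/w^2$. By \eqref{H1}, $1/w\geq(n-1)(n+8)/(9n)$. Therefore
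$$\frac{3}{w^2}\geq(n-1)\,\frac{(n-1)(n+8)^2}{27n^2}=(n-1)\Big(1+\frac{(n-4)^3}{27n^2}\Big)\geq n-1 .$$

It remains to prove that $h_2$ is convex. Let $\alpha n+\beta$ be its tangent at the point $n_2(\varepsilon_0)$, and let
$$F(\varepsilon)=p_2\,\big(h_2(n)-\alpha n-\beta\big)=\rho_1-\alpha p_1-\beta p_2 .$$
Then $F(1)=0$ and $F(\varepsilon_0)=DF(\varepsilon_0)=0$. By \eqref{block},
$$DF=p_1\Big(\frac{3}{w^2}+\frac{9-3\alpha}{w}-\alpha-\beta\Big).$$
The last factor is a quadratic polynomial in $1/w$ with positive leading coefficient. It vanishes at $\varepsilon_0$ and, by Rolle's theorem, at some $\varepsilon_1\in(1,\varepsilon_0)$. So $F$ increases on $(1,\varepsilon_1)$, decreases on $(\varepsilon_1,\varepsilon_0)$ and increases afterwards. Thus $F\geq0$, and $h_2$ lies above each of its tangents.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_jensen}]
There is a nonnegative measure $\nu$ such that
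$$\rho=\int\rho_j(Ee^{-\mu})\,d\nu(E),\qquad p=\int p_j(Ee^{-\mu})\,d\nu(E).$$
For $j=1$, this is \eqref{matter}. For $j=2$, the function $\Phi$ tends to $0$ at infinity because $\rho(0)<\infty$. So $\Phi(E)=\frac{3}{4\pi}\nu((E,\infty))$ a.e. for some $\nu$, and the formulas follow from Tonelli's theorem.

The functions $\rho_j$ and $p_j$ are nondecreasing and locally absolutely continuous. By Tonelli's theorem again, $\rho$ and $p$ are locally absolutely continuous functions of $\mu$, with
$$-\frac{dp}{d\mu}=\rho+p,\qquad -\frac{d\rho}{d\mu}=\int_{E>e^\mu}p_j\,h_j(n_j)\,d\nu\quad\text{a.e.}$$
The mean of $n_j$ for the probability measure $p_j\,d\nu/p$ is $n$. Hence $n>4$, and the last integral is at least $p\,h_j(n)$ by Jensen's inequality. There is equality when $\nu$ is a Dirac mass. We conclude by noting that $\mu$ is $C^1$, with $\mu'>0$ for $r>0$.
\end{proof}

\subsection{The auxiliary lemmas}

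\begin{proof}[Proof of Lemma \ref{lem_dependence}]
Let $\tilde\mu$ and $\mu$ take their values in a compact part of the given neighbourhood, and let $M(r)=\sup_{[0,r]}|\tilde\mu-\mu|$. The corresponding values of $\rho$, $p$ and $m/r^3$ differ by at most $C(\eta+M(r))$. As long as $2m/r$ stays away from $1$, the right hand sides of \eqref{EV} thus differ by at most $Cr(\eta+M(r))$.

With $\eta=0$, this gives local existence and uniqueness by the contraction principle. In general, Gronwall's lemma gives $M(r)\leq C\eta r^2$, and the bounds on $\tilde x-x$ and $\tilde d-d$ follow. For small $\eta$, these bounds allow us to continue $\tilde\mu$ up to $r_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_poly}]
We have
$$\frac{\Pi''(z)}{z}=\frac{12224}{z}+3105432-2725992z-6885000z^2-1528470z^3 .$$
This function decreases from $+\infty$ to $-\infty$ on $(0,\infty)$, and it is positive at $z=1/3$. So there exists $z_1>1/3$ such that $\Pi$ is convex on $[0,z_1]$ and concave on $[z_1,\infty)$. We evaluate
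$$713<\Pi(0.32)<714,\qquad 60<\Pi'(0.32)<61,\qquad 434<\Pi(0.733)<435 .$$
On $[0,z_1]$, the polynomial lies above its tangent at $0.32$, so $\Pi\geq713-61\cdot0.32>0$. By concavity, it is then positive on the whole of $[0,0.733]$. This interval contains $[0,\sqrt3-1]$.

For $\Xi$, we write $z=2s/(1+s)$ with $s\geq0$. Then
\begin{align*}
(1+s)^7\,\Xi(z)={}&44+s\,(1220-11264s+34760s^2)\\
&+s^4\,(394300+36068s-68520s^2+25680s^3).
\end{align*}
The quadratic factor is positive, because $11264^2<4\cdot1220\cdot34760$. The cubic factor is positive for $s\leq2$, because $4\cdot68520<394300$. It is also positive for $s\geq2$, because $36068-68520s+25680s^2$ is increasing there and equals $1748$ at $s=2$.
\end{proof}

\end{document}
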